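\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Independent first integrals and positive entropy]{Independent first integrals and positive entropy for geodesically equivalent Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two geodesically equivalent Finsler metrics on a closed $n$-manifold have $n-1$ canonical first integrals. For Riemannian metrics, the independence of these integrals implies Liouville integrability and zero entropy. We show that both conclusions fail for Finsler metrics in every dimension $n\geq 5$. Theorem 1.1 gives real-analytic pairs with independent integrals for which almost every geodesic has $\lfloor (n-1)/4\rfloor$ positive Lyapunov exponents. We also prove that independence allows at most $2(n-1)/5$ positive exponents, and that independence on the indicatrices allows none.
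\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric that shares its unparameterised geodesics with a sufficiently different metric has very regular dynamics. In this paper we ask how much of this principle remains true in Finsler geometry.

Matveev and Topalov attached $n$ commuting quadratic first integrals to any pair of geodesically equivalent Riemannian metrics on an $n$-manifold, \cite{MT98, TM03}. These integrals are functionally independent when the metrics are strictly non-proportional at some point, and the geodesic flow is then Liouville integrable. If the manifold is closed, it follows further that the topological entropy is zero and the fundamental group is virtually abelian, see Kruglikov and Matveev, \cite[\S 1]{KM06}.

The Finslerian counterpart of these integrals is due to Bucataru, \cite{B21}. Let $M$ be a closed connected manifold of dimension $n\geq2$, let $T_0M=TM\setminus\{0\}$ and $SM=T_0M/\mathbb{R}_+$. Our Finsler metrics have positive definite metric tensor $g_{ij}$ and need not be reversible. Two metrics $F$ and $\widetilde F$ are geodesically equivalent, or projectively related, if their oriented unparameterised geodesics agree. By \cite[Theorem 1.1]{B21}, the coefficients $f_1,\dots,f_{n-1}$ of
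\begin{equation}\label{cpq}
Q(\Lambda)=\det\left(\mathcal H^i_j+\Lambda\delta^i_j\right)=\sum_{\alpha=1}^n f_\alpha\Lambda^\alpha,\qquad \mathcal H^i_j=Fg^{ik}\widetilde F_{y^ky^j},
\end{equation}
are then first integrals of the geodesic flow on $SM$. Together with the energy, they are as many as Liouville's theorem requires. It is therefore natural to expect that their independence makes the flow integrable, as it does in the Riemannian case. Our main result shows that this is false.

For $z\in S_xM$, we denote by $r(z)$ the rank at $z$ of the restriction of $(f_1,\dots,f_{n-1})$ to the indicatrix $S_xM$. We denote by $\kappa(z)$ the number of positive Lyapunov exponents of the geodesic flow of $F$ at $z$, counted with multiplicity. It is defined almost everywhere for the Liouville measure.

\begin{thm}\label{mainthm}
Let $k\geq1$ and $n\geq 4k+1$, and let $\Sigma_1,\dots,\Sigma_k$ be closed connected real-analytic Riemannian surfaces. On
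$$M=S^{n-2k}\times\Sigma_1\times\cdots\times\Sigma_k$$
there exist projectively related real-analytic Finsler metrics $F$ and $\widetilde F$, arbitrarily $C^\infty$-close to the Riemannian product metric, such that for all $z$ in an open dense subset of $SM$ of full measure:
\begin{itemize}
\item[(i)] $df_1,\dots,df_{n-1}$ are linearly independent at $z$, and $r(z)=n-1-k$;
\item[(ii)] the geodesic determined by $z$ projects to a geodesic of each $\Sigma_i$, traversed with speed bounded away from zero.
\end{itemize}
\end{thm}

\begin{cor}\label{maincor}
If the surfaces $\Sigma_i$ are hyperbolic, then $\kappa=k$ almost everywhere and the geodesic flow of $F$ has positive entropy with respect to the Liouville measure. The invariant tori with quasi-periodic motion cover a set of measure zero. Hence the flow is not integrable, in the Liouville or in the non-commutative sense, by any system of smooth first integrals.
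\end{cor}

Thus independence implies neither integrability, nor zero entropy, nor that the fundamental group is virtually abelian. It does restrict the dynamics, as the next theorem shows.

\begin{thm}\label{boundthm}
Let $F$ and $\widetilde F$ be smooth projectively related Finsler metrics on a closed $n$-manifold. At almost every point $z$ where $df_1,\dots,df_{n-1}$ are independent,
\begin{equation}\label{bounds}
\kappa(z)\leq n-1-r(z)\qquad\text{and}\qquad \kappa(z)\leq \tfrac25(n-1).
\end{equation}
In particular, if the metrics are real-analytic and $r(z)=n-1$ at one point, then the entropy with respect to the Liouville measure is zero.
\end{thm}

The metrics of Corollary \ref{maincor} give equality in the first bound. They also show that the second one has the right order of growth: the largest number of positive exponents compatible with independence lies between $\lfloor (n-1)/4\rfloor$ and $\lfloor 2(n-1)/5\rfloor$. We do not decide whether positive entropy can occur for $n=4$, or for reversible metrics. We also do not decide whether $r=n-1$ implies integrability.

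The closest earlier results go in the direction of rigidity. Lang used the integral $f_1$ to prove that real-analytic projectively related metrics on a closed surface of negative Euler characteristic differ by a constant factor and a closed $1$-form, \cite{L19}. \'Alvarez Paiva proved rigidity for reversible metrics without non-constant continuous integrals, \cite[Theorem VI]{AP21}. For real-analytic Riemannian metrics, Liouville integrability by real-analytic integrals has recently been shown to imply zero topological entropy, \cite{CJ26, LLZ26}. Note that the Riemannian product in Theorem \ref{mainthm} already has many non-commuting integrals. The difficulty is to make $n-1$ independent ones appear in the polynomial \eqref{cpq} of a single pair.

The proof has two stages. We first glue a family of Beltrami metrics on the sphere to a family of product metrics on $\Sigma_1\times\cdots\times\Sigma_k$. This is a Finslerian relative of the Riemannian gluing that goes back to Levi-Civita, see \cite{BM11}, and it yields $n-1-k$ independent integrals. We then deform the whole projective class by means of $k$ rotations of the sphere, so that their Noether integrals enter the polynomial \eqref{cpq}. This deformation extends the Zermelo navigation by a Killing field used by Katok, \cite{K73}, and studied by Foulon and Matveev, \cite{FM17}.

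\section{Projectively equivalent Finsler metrics and their eigenvalues}

By a Lagrangian we mean a smooth, positively $1$-homogeneous function $L$ on $T_0M$. Its fibre derivative $\partial L=L_y$ is a map $SM\to T^*M$, and its Hilbert form $\theta_L=d_JL=L_{y^i}dx^i$ is a $1$-form on $SM$. For a Finsler metric $F$ with geodesic spray $S$, the form $\theta_F$ is a contact form. Its Reeb field $X=S/F$ generates the geodesic flow $\varphi_t$.

We say that $L$ is a \emph{Hamel function} for $F$ if all geodesics of $F$ are extremals of $L$. This is equivalent to the Rapcs\'ak equation
\begin{equation}\label{rap}
i_Xd\theta_L=0.
\end{equation}
Hamel functions form a vector space; this is the superposition principle of \cite{AP21}. The Finsler metrics among them are precisely the metrics projectively related to $F$. In particular, $F+\delta L$ is such a metric for every Hamel function $L$ and all small $\delta$.

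The Hessian $F_{yy}$ is positive definite on the vertical space $T_xM/\mathbb Ry$. We define a self-adjoint operator $N_L$ on this space by
$$L_{yy}=F_{yy}(N_L\,\cdot\,,\cdot),\quad\text{that is,}\quad d(\partial L)=d(\partial F)\circ N_L\ \text{ on vertical vectors.}$$
Its eigenvalues will be called the eigenvalues of $L$ relative to $F$.

\begin{lem}\label{lemeig}
Let $\lambda_1,\dots,\lambda_{n-1}$ be the eigenvalues of $\widetilde F$ relative to $F$. The differentials $df_\alpha$ are independent at $z$ if and only if the $\lambda_i$ are distinct at $z$ and the $d\lambda_i$ are independent at $z$. In this case the two families of differentials span the same space.
\end{lem}

\begin{proof}
The tensor $\mathcal H$ annihilates $y$ and preserves its $g$-orthogonal complement. On that complement $g=FF_{yy}$, so $\mathcal H$ restricts to $N_{\widetilde F}$. Hence $Q(\Lambda)=\Lambda\prod_i(\Lambda+\lambda_i)$. If the $df_\alpha$ are independent at $z$, then every monic polynomial close to $\prod_i(\Lambda+\lambda_i(z))$ occurs at a nearby point, and so has only real roots. This excludes multiple roots. Finally, simple roots are local coordinates on the space of monic polynomials.
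\end{proof}

Put $\omega=d\theta_F$ and $\widetilde\omega=d\theta_{\widetilde F}$. Both forms have kernel $\mathbb RX$ and are invariant under $\varphi_t$. The idea of comparing two such forms comes from \cite{MT98, T99}.

\begin{lem}\label{lemsplit}
On the open invariant set where $\lambda_1<\dots<\lambda_{n-1}$, there is a smooth, $\varphi_t$-invariant, $\omega$-orthogonal splitting into planes
$$\ker\theta_F=E_1\oplus\cdots\oplus E_{n-1},\qquad i_Y\widetilde\omega=\lambda_i\,i_Y\omega\quad\text{for } Y\in E_i.$$
Each $E_i$ contains a vertical line, and $\omega|_{E_i}$ is its area form for the Sasaki metric. If $Y,Y'$ are local sections of $E_i$ with $\omega(Y,Y')=1$, then
\begin{equation}\label{levi}
d\lambda_i(W)=(\lambda_j-\lambda_i)\,\omega([Y,Y'],W)\quad\text{for all } W\in E_j,\ j\neq i.
\end{equation}
\end{lem}

\begin{proof}
With respect to the nonlinear connection of $F$ we have, by \cite[\S 2]{B21},
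$$\omega=F_{y^iy^j}\,\delta y^i\wedge dx^j,\qquad \widetilde\omega=\widetilde F_{y^iy^j}\,\delta y^i\wedge dx^j .$$
Let $E_i$ be spanned by the horizontal and the vertical lift of an eigenvector of $\mathcal H$ for $\lambda_i$. The algebraic assertions follow from these formulae. The planes are invariant because they are determined by $\theta_F$, $\omega$ and $\widetilde\omega$.

Extend $W$ to a section of $E_j$ and put $c=\omega([Y',W],Y)+\omega([W,Y],Y')$. Evaluating $d\omega=0$ and $d\widetilde\omega=0$ on $(Y,Y',W)$, we obtain
$$\omega([Y,Y'],W)+c=0,\qquad W(\lambda_i)=\lambda_j\,\omega([Y,Y'],W)+\lambda_ic .$$
Eliminating $c$ gives \eqref{levi}.
\end{proof}

\section{Three constructions of Hamel functions}

We begin with the deformation. Let $Z_1,\dots,Z_k$ be commuting vector fields on $M$, with lifts $\widehat Z_a$ to $SM$. We call a Lagrangian $L$ invariant if their flows preserve it, and we write $p_a(L)=\partial L(Z_a)=\theta_L(\widehat Z_a)$.

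\begin{lem}\label{lemnav}
Let $F$ be an invariant Finsler metric, and let $L,G_1,\dots,G_k$ be invariant Hamel functions for $F$. For small $\varepsilon$ put
$$\Psi(y)=y+\varepsilon\sum_aG_a(y)Z_a,\qquad F^\varepsilon=F\circ\Psi^{-1},\qquad L^\varepsilon=L\circ\Psi^{-1}.$$
Then $F^\varepsilon$ is a Finsler metric and $L^\varepsilon$ is a Hamel function for $F^\varepsilon$. After pull-back by $\Psi$, the Reeb field of $F^\varepsilon$ is
\begin{equation}\label{reeb}
X^\varepsilon=X+\varepsilon\sum_a\frac{G_a}{F}\widehat Z_a .
\end{equation}
Near a point where $N_L$ has distinct eigenvalues $\lambda_i$, the pulled-back eigenvalues of $L^\varepsilon$ relative to $F^\varepsilon$ satisfy, in the $C^1$ sense,
\begin{equation}\label{first}
\lambda_i^\varepsilon=\lambda_i+\varepsilon\sum_a\gamma_{ia}\bigl(\lambda_i\,p_a(F)-p_a(L)\bigr)+O(\varepsilon^2),
\end{equation}
where $\gamma_{ia}$ is the $i$-th diagonal entry of $N_{G_a}$ in an eigenbasis of $N_L$.
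\end{lem}

\begin{proof}
Since $M$ is closed, for small $\varepsilon$ the map $\Psi$ is a homogeneous diffeomorphism of $T_0M$ and $F^\varepsilon$ is a Finsler metric. Invariance of $L$ gives $i_{\widehat Z_b}d\theta_L=-dp_b(L)$. By \eqref{rap} and the commutativity of the $Z_a$, the function $p_b(L)$ is constant along $X$ and along all $\widehat Z_a$. The same holds for $F$ and the $G_a$.

Let $q_a=q_a(L)$ be the pull-back of $\partial L^\varepsilon(Z_a)$. Differentiating $L=L^\varepsilon\circ\Psi$ along the fibres, we get
\begin{equation}\label{chain}
\Psi^*\theta_{L^\varepsilon}=\theta_L-\varepsilon\sum_aq_a\theta_{G_a},\qquad p_b(L)=q_b+\varepsilon\sum_aq_a\,p_b(G_a).
\end{equation}
The second system determines the $q_a$, so $X^\varepsilon q_a=0$ for the field \eqref{reeb}. Put $h_b=\varepsilon G_b/F$. Then $\varepsilon\theta_{G_a}(X^\varepsilon)=h_a+\varepsilon\sum_bh_bp_b(G_a)$, and \eqref{chain} gives
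$$i_{X^\varepsilon}d\,\Psi^*\theta_{L^\varepsilon}=\sum_bh_b\,d\Bigl(-p_b(L)+q_b+\varepsilon\sum_aq_a\,p_b(G_a)\Bigr)=0 .$$
This applies to $L=F$ as well. Moreover, $X^\varepsilon$ projects to $\Psi(y)/F(y)$, which has $F^\varepsilon$-length one. Hence $X^\varepsilon$ is the Reeb field, and $L^\varepsilon$ is a Hamel function.

A second differentiation along the fibres shows that the Hessian of $L^\varepsilon$ pulls back to $L_{yy}-\varepsilon\sum_aq_a(L)(G_a)_{yy}$. So the $\lambda_i^\varepsilon$ are the eigenvalues of
$$\Bigl(\operatorname{Id}-\varepsilon\sum_aq_a(F)N_{G_a}\Bigr)^{-1}\Bigl(N_L-\varepsilon\sum_aq_a(L)N_{G_a}\Bigr).$$
Simple eigenvalues depend smoothly on the point and on $\varepsilon$. Since $q_a=p_a+O(\varepsilon)$, their first order expansion is \eqref{first}.
\end{proof}

The second construction takes place on a product $M=M_1\times M_2$ of closed real-analytic manifolds, where we write $y=(v,w)$. For $j=1,2$, let $g^j_s$ be Riemannian metrics on $M_j$, all with the same unparameterised geodesics. We assume that they depend analytically on the point, on $s\in[-5,5]$ and on a small parameter $\rho$, and that they do not depend on $s$ when $\rho=0$. For $s\in[0,1]$ and a polynomial $P$ we put
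\begin{align*}
F^1_s(v)&=\sqrt{(1-s)\,g^1_s(v,v)}, & K^1_s&=P(s)F^1_s+\int_s^1P'(t)F^1_t\,dt,\\
F^2_s(w)&=\sqrt{s\,g^2_s(w,w)}, & K^2_s&=P(s)F^2_s-\int_0^sP'(t)F^2_t\,dt .
\end{align*}
The upper indices label the factors. Note that
\begin{equation}\label{dk}
\frac{\partial K^j_s}{\partial s}=P(s)\frac{\partial F^j_s}{\partial s}.
\end{equation}

\begin{lem}\label{lemprod}
For small $\rho$ the following statements hold.
\begin{itemize}
\item[(a)] The function $F(v,w)=\max_{0\leq s\leq1}\bigl(F^1_s(v)+F^2_s(w)\bigr)$ is a real-analytic Finsler metric, which tends to the product metric as $\rho\to0$. The maximum is attained at $s=\sigma$, where $\sigma$ is a real-analytic first integral on $SM$.
\item[(b)] The map $(\sigma,[v],[w])$ identifies the set $\{v\neq0,\,w\neq0\}=\{0<\sigma<1\}$ with $(0,1)\times SM_1\times SM_2$. The geodesics in this set project to reparameterised geodesics of $M_1$ and $M_2$.
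\item[(c)] For every polynomial $P$, the function $L_P=K^1_\sigma(v)+K^2_\sigma(w)$ is a real-analytic Hamel function for $F$. In the coordinates of {\rm (b)},
\begin{equation}\label{blocks}
N_{L_P}=P(\sigma)\oplus N^1\oplus N^2,
\end{equation}
where $N^j$ is the operator of $K^j_s$ relative to $F^j_s$, taken at $s=\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $|\eta_j|_s$ be the $g^j_s$-norm of $\eta_j\in T^*M_j$. For covectors of norm at most $2$, the equations
$$|\eta_1|_s^2=1-s,\qquad |\eta_2|_s^2=s$$
have unique solutions $s_1(\eta_1)\leq1$ and $s_2(\eta_2)\geq0$, which are analytic. As $\rho\to0$, the function $H=1-s_1+s_2$ tends to $|\eta_1|^2+|\eta_2|^2$ with all derivatives. So $\{H\leq1\}$ is a field of strongly convex bodies with analytic boundary. This set is the union, over $s\in[0,1]$, of the products $\{|\eta_1|_s^2\leq1-s\}\times\{|\eta_2|^2_s\leq s\}$. Its support function is therefore $F$, which is thus an analytic Finsler metric.

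The map $\partial F=(\eta_1,\eta_2)$ identifies $SM$ with $\{H=1\}$, where we put $\sigma=s_1=s_2$. Since $s_1$ and $s_2$ live on different factors, they Poisson commute with $H$. Hence $\sigma$ is a first integral.

The vector $(v,w)$ is a positive multiple of the fibre derivative of $H$ at $\partial F(v,w)$. By implicit differentiation, there are positive analytic functions $m_1,m_2$ on $T_0M$ such that $g^1_\sigma(v,\cdot)=m_1\eta_1$ and $g^2_\sigma(w,\cdot)=m_2\eta_2$. It follows that
\begin{equation}\label{mm}
g^1_\sigma(v,v)=m_1^2(1-\sigma),\qquad g^2_\sigma(w,w)=m_2^2\,\sigma,
\end{equation}
and $F=\eta_1(v)+\eta_2(w)=F^1_\sigma(v)+F^2_\sigma(w)$.

(b) The two sets agree by \eqref{mm}. On them, the $s$-derivative of $F^1_s(v)+F^2_s(w)$ vanishes at $s=\sigma$. So the first partial derivatives of $F$ can be computed with $\sigma$ held constant. By \eqref{dk}, the same is true for $L_P$. In particular,
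\begin{equation}\label{legendre}
\partial F=\bigl(\partial F^1_\sigma(v),\partial F^2_\sigma(w)\bigr),\qquad \partial L_P=\bigl(\partial K^1_\sigma(v),\partial K^2_\sigma(w)\bigr).
\end{equation}
The first formula parameterises $\{H=1,\ \eta_1\neq0,\ \eta_2\neq0\}$ diffeomorphically by $(\sigma,[v],[w])$. Along a geodesic, $\sigma$ has a constant value $s$, so the Euler--Lagrange equations of $F$ become those of $F^1_s+F^2_s$. This proves (b).

(c) We first show that $L_P$ is analytic on all of $T_0M$. We have
$$L_P=P(\sigma)F+\int_\sigma^1P'(t)F^1_t(v)\,dt-\int_0^\sigma P'(t)F^2_t(w)\,dt .$$
In the first integral substitute $t=1-(1-\sigma)u^2$, with $u\in[0,1]$. Write $g^1_t(v,v)-g^1_\sigma(v,v)=(t-\sigma)q$, where the divided difference $q$ is analytic and vanishes for $v=0$. Since $t-\sigma=(1-\sigma)(1-u^2)$, formula \eqref{mm} gives
$$g^1_t(v,v)=(1-\sigma)R,\qquad R=m_1^2+(1-u^2)q .$$
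If $v\neq0$, then $R>0$ because the left hand side is positive. If $v=0$, then $R=m_1^2>0$. The integral equals
$$2(1-\sigma)^2\int_0^1u^2P'(t)\sqrt R\,du,$$
and is therefore analytic. The second integral is treated in the same way, with $t=\sigma u^2$.

Each $K^j_s$ is a superposition of metrics with common geodesics, so these geodesics are extremals of $K^j_s$. By the argument for (b), equation \eqref{rap} holds for $L_P$ on $\{0<\sigma<1\}$, and by continuity it holds everywhere. Finally, \eqref{blocks} follows by differentiating \eqref{legendre} with respect to $\sigma$, $[v]$ and $[w]$ along a fibre, and using \eqref{dk}.
\end{proof}

The third construction concerns the unit sphere $S^d$, with $d\geq2k+1$. Fix an orthogonal splitting
$$\mathbb R^{d+1}=C_0\oplus C_1\oplus\cdots\oplus C_k,\qquad \dim C_0=l\geq2,\quad \dim C_1=\dots=\dim C_k=2 .$$
For $1\leq a\leq k$, let $Z_a$ be the skew-symmetric matrix that generates the rotations of $C_a$, and put $p_a=\langle Z_ax,v\rangle/|v|$. Let $\mathcal S$ be the space of symmetric matrices that are scalar on each of $C_1,\dots,C_k$ and arbitrary on $C_0$. For positive definite $A\in\mathcal S$, consider the Beltrami metric
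$$g_A(v,v)=\frac{\langle Ax,x\rangle\langle Av,v\rangle-\langle Ax,v\rangle^2}{\langle Ax,x\rangle^2}.$$
It is the pull-back of the round metric by $x\mapsto A^{1/2}x/|A^{1/2}x|$. Its geodesics are the great circles, and it is invariant under the $Z_a$.

\begin{lem}\label{lemsphere}
There exist a linear combination $L_0$ of the Lagrangians $\sqrt{g_A}$ and a point $z_1\in S(S^d)$ with the following properties. The eigenvalues $\mu_1,\dots,\mu_{d-1}$ of $L_0$ relative to the round metric are distinct at $z_1$. The differentials
$$d\mu_1,\dots,d\mu_{d-1},dp_1,\dots,dp_k$$
are independent at $z_1$, and the $d\mu_i$ remain independent on the vertical space.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to the Grassmannian.} Let $x,v$ be orthonormal and let $\Pi$ be the oriented plane that they span. The Hessian of $\sqrt{g_A}$ with respect to $v$, evaluated on $u\in\Pi^\perp$, is
$$(\det A|_\Pi)^{-1/2}\,\min_{b\in\Pi}\,\langle A(u+b),u+b\rangle .$$
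For $B\in\mathcal S$, denote by $B_\Pi$ the symmetric operator on $\Pi^\perp$ obtained by restricting the quadratic form $B$, and put $D=\det B_\Pi$. Take $B=A^{-1}$. By the Schur complement formulae, the minimum above is $\langle B_\Pi^{-1}u,u\rangle$, and $\det A|_\Pi=D\det A$. Hence, up to a positive constant factor,
\begin{equation}\label{nb}
N_{\sqrt{g_A}}=D^{-1/2}B_\Pi^{-1}=D^{-3/2}\operatorname{adj}B_\Pi .
\end{equation}
This operator and the $p_a$ depend only on $\Pi$. So we may work on the Grassmannian of oriented planes, whose tangent vectors at $\Pi$ are the linear maps $U:\Pi\to\Pi^\perp$. The vertical space at $(x,v)$ corresponds to the maps with $Ux=0$. For $b\in\Pi$ and $u\in\Pi^\perp$, we denote by $b\otimes u$ the covector $U\mapsto\langle Ub,u\rangle$.

\emph{Step 2: a plane with simple spectrum.} Let $e_1,\dots,e_l$ be an orthonormal basis of $C_0$. Choose a positive definite $B_0\in\mathcal S$ whose eigenspaces are $C_1,\dots,C_k$ and the lines $\mathbb Re_j$. Let $x_a,v_a$ be a basis of $C_a$, orthogonal for $a\geq2$ and not orthogonal for $a=1$. Let $\Pi_0$ be spanned by
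$$x'=e_1+\sum_ax_a,\qquad v'=e_2+\dots+e_l+\sum_av_a .$$
This plane projects injectively to each of $C_0,\dots,C_k$, and it is not orthogonal to any eigenvector of $B_0$. In particular, the orthogonal projection $\pi$ onto $\Pi_0^\perp$ is injective on $C_1\oplus\dots\oplus C_k$. So the vectors $\pi Z_1b,\dots,\pi Z_kb$ are independent for every non-zero $b\in\Pi_0$. Since $dp_a(U)=\langle Z_ax,Uv\rangle-\langle Z_av,Ux\rangle$, the $dp_a$ are independent at $\Pi_0$.

If $u$ is an eigenvector of $(B_0)_{\Pi_0}$ with eigenvalue $\zeta$, then $(B_0-\zeta)u$ is a non-zero vector of $\Pi_0$. Suppose that $\zeta$ is a multiple eigenvalue. Then $B_0-\zeta$ maps its eigenspace onto $\Pi_0$. So $\ker(B_0-\zeta)$ is orthogonal to $\Pi_0$, hence trivial, and $\langle(B_0-\zeta)^{-1}x',v'\rangle=0$. But this number is a non-zero multiple of $\langle x_1,v_1\rangle$, a contradiction. Thus $(B_0)_{\Pi_0}$ has distinct eigenvalues $\zeta_1,\dots,\zeta_{d-1}$. Let $u_i$ be corresponding unit eigenvectors, and put $b_i=(B_0-\zeta_i)u_i$.

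\emph{Step 3: admissible pairs.} We call $(b,u)\in(\Pi_0\setminus\{0\})\times\Pi_0^\perp$ admissible if $\langle Z_ab,u\rangle=0$ for all $a$. This means that the $C_a$-components of $b$ and $u$ are parallel for $1\leq a\leq k$. The admissible pairs form a vector bundle over $\Pi_0\setminus\{0\}$, and so a connected analytic manifold. Each $(b_i,u_i)$ is admissible, because $Z_a(B_0-\zeta_i)$ is skew-symmetric.

Suppose that $U$ is annihilated by $b\otimes u$ for all admissible pairs. Then $Ub$ lies in the span of the $\pi Z_ab$ for every $b$. Hence $U=\sum_a\pi U_a$ with linear maps $U_a:\Pi_0\to C_a$ such that $U_ab$ is always parallel to $Z_ab$. Since $Z_a:\Pi_0\to C_a$ is an isomorphism, $U_a$ is a constant multiple of it. The covectors $b\otimes u$ therefore span a space of dimension at least
$$2(d-1)-k\geq(d-1)+k .$$
So some $d-1$ of them are independent modulo $dp_1,\dots,dp_k$. By analyticity, this holds for a dense set of $(d-1)$-tuples of admissible pairs. Choose such a tuple $(b_i',u_i')$ close to $(b_i,u_i)$. Then the $u_i'$ form a basis of $\Pi_0^\perp$ and the matrix $\bigl(\langle u_j',u_i\rangle^2\bigr)$ is invertible.

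\emph{Step 4: the choice of $L_0$.} Let $\mathcal J$ be the linear span of the $1$-jets at $\Pi_0$ of the operators \eqref{nb}. For $B\in\mathcal S$, let $J(B)$ be the $1$-jet at $\Pi_0$ of
$$\bigl(5D(\Pi_0)-3D(\Pi)\bigr)\operatorname{adj}B_\Pi .$$
If $B$ is positive definite, $J(B)$ is a multiple of the jet of \eqref{nb}. As $J(B)$ is polynomial in $B$, it belongs to $\mathcal J$ for every $B\in\mathcal S$.

The components of $b_i$ in $C_0,\dots,C_k$ are all non-zero, and hence so are those of $u_i$. Since $(b_i',u_i')$ is admissible and close to $(b_i,u_i)$, there is $B\in\mathcal S$ close to $B_0-\zeta_i$ with $Bu_i'=b_i'$. The kernel of $B_{\Pi_0}$ is then $\mathbb Ru_i'$, and $\operatorname{adj}B_{\Pi_0}$ is a non-zero multiple of $\langle u_i',\cdot\rangle u_i'$. When the plane moves in the direction $U$, the simple eigenvalue $0$ has derivative $-2\langle Ub_i',u_i'\rangle/|u_i'|^2$. So $dD$ is a non-zero multiple of $b_i'\otimes u_i'$. It follows that $\mathcal J$ contains the jet $J_i$ with value zero and derivative
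$$U\longmapsto\langle Ub_i',u_i'\rangle\,\langle u_i',\cdot\rangle u_i' .$$

Choose $L_0$ so that the jet of $N_{L_0}$ is the sum of the jet of \eqref{nb} for $B_0$ and of $T\sum_iJ_i$, where $T$ is a constant. At $\Pi_0$ the eigenvalues $\mu_i$ are distinct, with eigenvectors $u_i$, and
$$d\mu_i=\vartheta_i+T\sum_j\langle u_j',u_i\rangle^2\;b_j'\otimes u_j',$$
where $\vartheta_i$ does not depend on $T$. Take for $z_1$ an oriented orthonormal basis $(x,v)$ of $\Pi_0$ with $\langle b_j',v\rangle\neq0$ for all $j$. The covectors $b_j'\otimes u_j'$ are independent modulo the $dp_a$, and they are independent on $\{Ux=0\}$. For large $T$, the $d\mu_i$ have both properties too.
\end{proof}

\section{Proof of Theorem \ref{mainthm} and some particular cases}

Put $d=n-2k\geq2k+1$, $M_1=S^d$ and $M_2=\Sigma_1\times\dots\times\Sigma_k$, and take $L_0$ and $z_1$ from Lemma \ref{lemsphere}. For $w=(w_1,\dots,w_k)$ we write
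$$\ell=(|w_1|,\dots,|w_k|),\qquad \beta=\ell/|\ell|\in S^{k-1}.$$
Fix $\beta^0\in S^{k-1}$ with positive entries.

\emph{Step 1: the two families.} Let $\mathcal J_1$ be the span of the $3$-jets of the Lagrangians $\sqrt{g_A}$ at the unit vector $z_1$. Let $\mathcal J_2$ be the space of $2$-jets at $\beta^0$ of $1$-homogeneous functions of $\ell$. Such a jet amounts to an arbitrary gradient and an arbitrary Hessian on $(\beta^0)^\perp$.

The space $\mathcal J_2$ is spanned by the jets of the functions $(\sum_i a_i\ell_i^2)^{1/2}$ with $a_i>0$. Indeed, their second derivatives with respect to $a$, at $\mathbf 1=(1,\dots,1)$, are $-\frac14|\ell|\beta_i^2\beta_j^2$. On $S^{k-1}$ these span all polynomials of degree at most two in the local coordinates $\beta_1^2,\dots,\beta_{k-1}^2$.

Choose matrices $A^{(j)}$ and vectors $a^{(j)}$ that give bases of $\mathcal J_1$ and $\mathcal J_2$. By analyticity in $\rho\in[0,1]$, the matrices $I+\rho(A^{(j)}-I)$ and the vectors $\mathbf 1+\rho(a^{(j)}-\mathbf 1)$ give bases for all small $\rho>0$. By interpolation, choose polynomial curves $C(s)\in\mathcal S$ and $c(s)\in\mathbb R^k$ that vanish at $s=1/2$, such that $C$ takes all the values $A^{(j)}-I$ on $(1/2,1)$ and $c$ takes all the values $a^{(j)}-\mathbf 1$ on $(0,1/2)$. Put
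$$g^1_s=g_{I+\rho C(s)},\qquad g^2_s(w,w)=\sum_i\bigl(1+\rho c_i(s)\bigr)|w_i|^2 .$$
Fix a small $\rho>0$, and let $F_0$ be the metric given by Lemma \ref{lemprod}. It is invariant under the $Z_a$, and so are all the $L_P$.

We claim that the linear map
\begin{equation}\label{onto}
P\longmapsto\bigl(P(\tfrac12),\,P'(\tfrac12),\,\text{jet of }K^1_{1/2},\,\text{jet of }K^2_{1/2}\bigr)\in\mathbb R^2\times\mathcal J_1\times\mathcal J_2
\end{equation}
is onto. It extends continuously to $C^1[0,1]$. The extension has the same image, since polynomials are dense and the target is finite-dimensional. Let $P$ vanish near $1/2$, and let $P'$ concentrate at a point $s\neq1/2$. In the limit we obtain the jet of $F^1_s$ in the third component if $s>1/2$, and the jet of $-F^2_s$ in the fourth if $s<1/2$, the other components being zero. These jets span $\mathcal J_1\times\mathcal J_2$. Affine functions $P$ give arbitrary first two components, and the claim follows.

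\emph{Step 2: the eigenvalues before the deformation.} Let $\mathcal O\subset SM$ be the set where $v$ and all $w_i$ are non-zero. On $\mathcal O$ we use the coordinates $\sigma$, $\beta$, $[v]\in S(S^d)$ and $[w_i]\in S\Sigma_i$. Fix a point $z_0$ with $\sigma=1/2$, $\beta=\beta^0$ and $[v]=z_1$.

The Lagrangians $K^2_s$ and $F^2_s$ are functions $\Phi(\ell)$ and $\Phi_0(\ell)$. The $i$-th component of $\partial K^2_s$ is $\Phi_{\ell_i}\langle w_i,\cdot\rangle/|w_i|$, and similarly for $F^2_s$. So the block $N^2$ of \eqref{blocks} splits further. On the direction of $[w_i]$ it is multiplication by $\Phi_{\ell_i}/(\Phi_0)_{\ell_i}$. On the directions of $\beta$ it is the Hessian of $\Phi$ relative to that of $\Phi_0$.

We call $P(\sigma)\oplus N^2$ the \emph{base block}. It has size $2k$ and depends only on $(\sigma,\beta)$. We have $F^1_{1/2}=|v|/\sqrt2$ and $F^2_{1/2}=|\ell|/\sqrt2$. By \eqref{onto}, at $z_0$ we can prescribe freely the $k+1$ scalar entries of the base block and its symmetric part of size $k-1$.

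Choose $L=L_P$ such that:
\begin{itemize}
\item $P(1/2)=-1$ and $P'(1/2)=1$;
\item at $z_0$, the eigenvalue on the direction of $[w_i]$ is $i$, and the eigenvalues on the directions of $\beta$ are $k+1,\dots,2k-1$;
\item $K^1_{1/2}$ has the same $3$-jet at $z_1$ as $\delta L_0/\sqrt2$, where $\delta>0$ is small.
\end{itemize}
All $n-1$ eigenvalues of $L$ relative to $F_0$ are then distinct at $z_0$. None of the functions considered below depends on the $[w_i]$. We write their differentials at $z_0$ as $d'+d''$, where $d'$ refers to $(\sigma,\beta)$ and $d''$ to $[v]$. The eigenvalues $\nu_j$ of $N^1$ satisfy $d''\nu_j=\delta\,d\mu_j$.

The differentials of the base eigenvalues span the $k$-dimensional space generated by $d\sigma$ and $d\beta$. To see this, note first that $dP(\sigma)=d\sigma$. Next, on $\{\sigma=1/2\}$ the eigenvalue on the direction of $[w_i]$ is $\tau_i=\sqrt2\,\Phi_{\ell_i}(\beta)/\beta_i$. For a non-zero $u\perp\beta^0$ we get
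$$\sum_i\beta^0_iu_i\,d\tau_i(u)=\sqrt2\,\Phi_{\ell\ell}(u,u)-\sum_i i\,u_i^2>0 .$$
So the $d\tau_i$ have no common kernel on $(\beta^0)^\perp$. We number the base eigenvalues $\lambda_1,\dots,\lambda_{2k}$ so that $d'\lambda_{k+1},\dots,d'\lambda_{2k}$ are independent.

For $1\leq a\leq k$, consider the covector
$$\xi_a=\lambda_a\,d''p_a(F_0)-d''p_a(L)=\frac1{\sqrt2}\bigl(\lambda_a\,dp_a-\delta\,dp_a(L_0)\bigr).$$
The numbers $\lambda_a(z_0)$ are non-zero integers. By Lemma \ref{lemsphere}, we can fix $\delta$ so small that
\begin{equation}\label{indep}
\xi_1,\dots,\xi_k,\ d\mu_1,\dots,d\mu_{d-1}\quad\text{are linearly independent.}
\end{equation}

\emph{Step 3: the deformation.} Using \eqref{onto} again, choose Hamel functions $G_a=L_{P_a}$, for $1\leq a\leq k$, such that at $z_0$ the base block of $G_a$ is the spectral projection of $\lambda_a$. We apply Lemma \ref{lemnav} to $F_0$, $L$ and the $G_a$. For the base eigenvalues, the coefficients $\gamma_{ia}$ in \eqref{first} depend only on $(\sigma,\beta)$. At $z_0$ they equal $1$ if $i=a$ and $0$ otherwise. Hence
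\begin{align*}
d''\lambda_i^\varepsilon&=\varepsilon\,\xi_i+O(\varepsilon^2) && (1\leq i\leq k),\\
d''\lambda_i^\varepsilon&=O(\varepsilon^2),\qquad d'\lambda_i^\varepsilon=d'\lambda_i+O(\varepsilon) && (k<i\leq2k),\\
d''\nu_j^\varepsilon&=\delta\,d\mu_j+O(\varepsilon) && (1\leq j\leq d-1).
\end{align*}
We remove the $d'$-parts of the first and third groups by subtracting bounded multiples of the differentials of the second group. This changes their $d''$-parts by $O(\varepsilon^2)$. After dividing the first group by $\varepsilon$, we conclude from \eqref{indep} that all $n-1$ differentials are independent at $z_0$ for small $\varepsilon\neq0$.

The second and third groups contain $k+d-1=n-1-k$ differentials. By Lemma \ref{lemsphere}, they are independent on the vertical space for $\varepsilon=0$, and hence for small $\varepsilon$. The vertical rank cannot be larger, because the eigenvalues do not depend on the $[w_i]$.

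Finally, put
$$F=F_0^\varepsilon,\qquad \widetilde F=F_0^\varepsilon+\delta'L^\varepsilon,$$
with $\delta'\neq0$ small. These are projectively related real-analytic Finsler metrics. They are as close to the product metric as we wish, provided that $\rho$, $\varepsilon$ and $\delta'$ are chosen small in this order. The eigenvalues of $\widetilde F$ relative to $F$ are $1+\delta'\lambda_i^\varepsilon$ and $1+\delta'\nu_j^\varepsilon$. By Lemma \ref{lemeig}, statement (i) holds at $\Psi(z_0)$. By analyticity, it holds on an open dense set of full measure.

By Lemma \ref{lemprod}, the Reeb field of $F_0$ preserves $\sigma$ and $\beta$, and it moves each $[w_i]$ along the geodesic flow of $\Sigma_i$ with speed $|w_i|/F_0$. The fields $\widehat Z_a$ change only the coordinate $[v]$, so the field \eqref{reeb} has the same properties. The levels of $(\sigma,\beta)$ in $\mathcal O$ are compact. Hence (ii) holds on $\Psi(\mathcal O)$, and Theorem \ref{mainthm} is proved. \qed

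\medskip

We will use Pesin's formula, \cite{P77}: for a smooth flow on a closed manifold that preserves a smooth probability measure, the entropy is the integral of the sum of the positive Lyapunov exponents.

\begin{proof}[Proof of Corollary \ref{maincor}]
The map $([w_1],\dots,[w_k]):\mathcal O\to\prod_iS\Sigma_i$ is a submersion, and its derivative is bounded along each orbit of \eqref{reeb}. In time $t>0$, the $i$-th component advances along the geodesic flow of $\Sigma_i$ by at least $ct$, where $c>0$ depends on the orbit. Lift the $k$ strong unstable directions to a $k$-dimensional subspace of the tangent space of $\mathcal O$. Under the flow, every non-zero vector of this subspace has a projection that grows exponentially, modulo the $k$ flow directions. So the vector itself grows exponentially, and $\kappa\geq k$ almost everywhere. By Pesin's formula the entropy is positive. The equality $\kappa=k$ follows from (i) and the first bound in \eqref{bounds}, which is proved in the next section.

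The closure of a quasi-periodic orbit in $\mathcal O$ is a compact minimal set, and so is its image in $S\Sigma_1$. The flow on $S\Sigma_1$ has closed orbits, so this image is a proper subset and contains no dense orbit. By ergodicity, almost every point of $S\Sigma_1$ has a dense orbit. Hence almost no point of $\mathcal O$ is quasi-periodic. An integrable flow would have an open set filled by quasi-periodic tori, so the flow is not integrable.
\end{proof}

For $k=1$ and a hyperbolic surface $\Sigma$, we obtain examples on $S^{n-2}\times\Sigma$ in every dimension $n\geq5$. Their fundamental groups have exponential growth, and their first Betti numbers are unbounded. For $n=5$ they give equality in the first bound in \eqref{bounds}, and attain the integer part of the second.

The phenomenon does not depend on the fundamental group. Burns and Gerber constructed real-analytic metrics on $S^2$ whose geodesic flow has positive entropy for the Liouville measure, \cite{BG89}. Take such a sphere for $\Sigma_1$, and use the Oseledets unstable direction in the first part of the proof above. We obtain independent integrals and positive entropy on the simply connected manifold $S^{n-2}\times S^2$, for every $n\geq5$.

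\section{Proof of Theorem \ref{boundthm}}

Let $\mathcal U$ be the open invariant set where the $df_\alpha$ are independent. By Lemma \ref{lemeig}, the splitting of Lemma \ref{lemsplit} is defined on $\mathcal U$. The flow preserves the area of each plane $E_i$. By the theorem of Oseledets, at almost every $z\in\mathcal U$ the exponents on $E_i$ are $\pm\chi_i$ with $\chi_i\geq0$. Put $I(z)=\{i:\chi_i>0\}$, so that $\kappa(z)=|I(z)|$.

For $i\in I(z)$, the plane $E_i$ is spanned by a vector that is contracted as $t\to+\infty$ and a vector that is contracted as $t\to-\infty$. The forms $df_\alpha$ are bounded and invariant, so they vanish on both vectors. Thus
\begin{equation}\label{vanish}
df_\alpha|_{E_i}=0\quad\text{for all }\alpha\text{ and all } i\in I(z).
\end{equation}
Each $E_i$ contains a vertical line. Hence $r(z)\leq n-1-\kappa(z)$, which is the first bound.

For the second bound, fix an index set $I$ and a Lebesgue density point $z$ of the set $\{I(\cdot)=I\}$ that belongs to this set. Put $E'=\bigoplus_{i\in I}E_i$ and $E''=\bigoplus_{j\notin I}E_j$. For $i\in I$, choose sections $Y,Y'$ of $E_i$ near $z$ with $\omega(Y,Y')=1$. By \eqref{vanish}, the smooth functions $Yf_\alpha$ and $Y'f_\alpha$ vanish on a set of density one at $z$, so their differentials vanish at $z$. Therefore $df_\alpha([Y,Y'])=0$ at $z$.

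Let $T_i$ be the $E''$-component of $[Y,Y']$ at $z$, and let $\mathcal T$ be the span of the $T_i$, $i\in I$. The $df_\alpha$ vanish on $\mathbb RX\oplus E'$, so they vanish on $\mathcal T$ too. Their common kernel in $\ker\theta_F$ has dimension $n-1$. Consequently,
\begin{equation}\label{count}
2\kappa(z)+\dim\mathcal T\leq n-1 .
\end{equation}

Let $N$ be the operator that equals $\lambda_j$ on $E_j$. For $i\in I$, formula \eqref{levi} gives
$$d\lambda_i=\omega\bigl((N-\lambda_i)T_i,\,\cdot\,\bigr)$$
on $E''$. By \eqref{vanish} and Lemma \ref{lemeig}, both sides vanish on $\mathbb RX\oplus E'$, so the equality holds on the whole tangent space. The $d\lambda_i$ are independent, and so $\kappa(z)\leq\dim(\mathcal T+N\mathcal T)\leq2\dim\mathcal T$. Together with \eqref{count}, this gives $5\kappa(z)\leq2(n-1)$.

If the metrics are real-analytic and $r=n-1$ at one point, then $r=n-1$ almost everywhere. So $\kappa=0$ almost everywhere, and the entropy vanishes by Pesin's formula. \qed

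\end{document}
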